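# The global alternative for the vortex polygon: unbounded period, choreographies, and long filament waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Azpeitia and Ize proved that global branches of periodic solutions bifurcate from a regular polygon of $n$ unit vortices with a central vortex of circulation $\mu$. Their theorem leaves open whether a branch blows up, ends in a collision, reaches another equilibrium, or has unbounded period. We decide this for all branches of symmetry type $2\le k\le n-2$, and for the remaining ones when $\mu>-\frac12$ or $\mu<-n$: the period is unbounded, and nothing degenerates at finite period. We also show that some restriction on $\mu$ is necessary. As consequences we obtain infinitely many absolute choreographies of $n$ identical vortices for every $n\ge3$, and fast traveling waves of prescribed long wavelength for nearly parallel filaments. The main tool is a monotonicity formula for the winding angles of vortices.

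## 1. Introduction

### Setting

Fix $n\ge3$ and $\zeta=2\pi/n$. The circulations are $\Gamma_1=\dots=\Gamma_n=1$ and $\Gamma_0=\mu$. If $\mu=0$, vortex $0$ is omitted. The vortex equations are
$$\dot q=iF(q),\qquad F_j(z)=\sum_{p\ne j}\Gamma_p\frac{z_j-z_p}{|z_j-z_p|^2}.$$
Put $s_m=m(n-m)/2$ for $0\le m<n$, and $\omega=\mu+s_1$. We assume $\omega\neq0$ and $\mu\ne-n$. In the rotating frame $q=e^{i\omega t}u$ the equations read
$$i\dot u=\omega u-F(u),\tag{1}$$
and the polygon $a=(0,e^{i\zeta},\dots,e^{in\zeta})$ is an equilibrium.

Solutions of period $T=2\pi\lambda$ are written $u(t)=x(t/\lambda)$, where $x$ is $2\pi$-periodic and
$$-ix'+\lambda\big(\omega x-F(x)\big)=0.\tag{2}$$
As in [GI], $T$ need not be the minimal period. The symmetry $\tilde{\mathbb Z}_n(k)$ of [GI] is
$$x_{j+1}(t)=e^{i\zeta}x_j(t+k\zeta)\quad(1\le j\le n,\ x_{n+1}=x_1),\qquad x_0(t)=e^{i\zeta}x_0(t+k\zeta).\tag{3}$$

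A loop is *centred* if $\sum\Gamma_jx_j=0$. Restricting to centred loops discards the explicit family $a+ce^{-i\omega t}(1,\dots,1)$, which is just a translated polygon. The remaining frequencies found in [GI] are
$$\nu_k^2=s_k(2\omega-s_k)\quad(2\le k\le n-2),\qquad \nu_1^2=\nu_{n-1}^2=s_1^2-\mu .$$
Call a nonzero residue $k$ mod $n$ *admissible* if $\nu_k^2>0$ and $(\mu,k)\neq(0,1)$. The excluded case is the translation family. For admissible $k$, take $\nu_k>0$ and put
$$\lambda_k=1/\nu_k,\qquad B_k=\{\,l/\nu_{lk}:\ l\ge1,\ lk\text{ admissible}\,\}.$$
The set $B_k$ has finitely many points in each bounded interval.

Let $X$ be the space of centred $H^1$ loops satisfying (3). Among pairs $(x,\lambda)$ with $x\in X$ collision-free and $\lambda>0$, take the closure of the set of nonconstant solutions of (2) and adjoin $(a,\lambda_k)$. The *branch* $\mathcal C_k$ is the connected component of $(a,\lambda_k)$ in this set. A solution is *non-rigid* if some mutual distance is nonconstant.

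### Previous results

- García-Azpeitia and Ize [GI] proved global bifurcation for $\mu$ outside a finite set of degenerate values. Their conclusion is an alternative: the branch is unbounded in norm, or unbounded in period, or approaches a collision, or meets further bifurcation points, possibly on other equilibria.
- The same alternative is the conclusion in the later works [CDG] and, on the sphere, [G]. A similar one appears in [BG] for vortices in domains.
- Calleja, Doedel and García-Azpeitia [CDG] showed that a solution on a branch is a choreography *if* its period satisfies an arithmetic condition. They found such solutions numerically. The alternative does not tell which periods are attained.
- Absolute choreographies of three and four vortices are given in [BMK]. For general $n$, Wang [W] obtained infinitely many *relative* choreographies, which close up in a rotating frame.
- For filaments, [GI] gives branches of traveling waves with the same alternative. The waves of [BM, CGY, CG] are homographic: all their cross-sections have the same shape.

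### New results

**Theorem 1.** *Let $k$ be admissible.*

*(a) The only rigid solutions on $\mathcal C_k$ are the rotations of $a$, and they occur only for $\lambda\in B_k$. Either $\lambda$ takes every value in $[\lambda_k,\infty)$ on $\mathcal C_k$, or $\mathcal C_k$ approaches a collision while $\lambda$ stays bounded.*

*(b) Assume*
$$\mu>-\tfrac12\quad\text{or}\quad\mu<-n.\tag{H}$$
*This is automatic if $2\le k\le n-2$. Then $\lambda$ takes every value in $[\lambda_k,\infty)$ on $\mathcal C_k$. In particular, $\mathcal C_k$ contains a non-rigid solution for every $\lambda>\lambda_k$ outside $B_k$. There is $C=C(n,\mu)$ such that on the whole branch*
$$T\ge C^{-1},\qquad |u_j(t)|\le C(1+T),\qquad |u_j(t)-u_p(t)|\ge C^{-1}e^{-CT}\quad (j\ne p).\tag{4}$$

*(c) Hypothesis (H) cannot be dropped. Suppose $k=1$ and $\omega>0$, or $k=n-1$ and $\omega<0$, with $|\omega|$ sufficiently small. Then $\mathcal C_k$, modulo rotations and time shifts, is a half-open arc with bounded period which ends in a total collision.*

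The remark in (b) holds because admissibility gives $2\omega>s_k\ge n-2$, hence $\mu>-\frac12$. The degenerate values of $\mu$ excluded in [GI], such as the heptagon $n=7$, $\mu=0$, are allowed here.

**Theorem 2.** *(a) Let $k$ be admissible and assume (H). Let $P$ and $Q\ge1$ be coprime integers with*
$$Q\equiv kP \pmod n,\qquad \lambda:=\frac{P}{Q\omega}\in(\lambda_k,\infty)\setminus B_k .$$
*Then $\mathcal C_k$ contains, at this $\lambda$, a non-rigid absolute choreography. That is, $q$ is periodic in the inertial frame, and $q_{j+1}(t)=q_j(t+\tau)$ for $1\le j\le n$ and some $\tau$. These $\lambda$ are dense in $(\lambda_k,\infty)$. They give infinitely many choreographies that are distinct modulo similarities, time shifts and relabelling.*

*(b) For $n$ identical vortices ($\mu=0$), the value $k=n-1$ is admissible for every $n\ge3$. The set of periods on $\mathcal C_{n-1}$ is exactly $[4\pi/(n-1),\infty)$.*

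Traveling waves $u(\gamma t+s)$ of the filament model in [GI] solve
$$\Gamma_ju_j''+i\gamma u_j'=\omega u_j-F_j(u).\tag{5}$$

**Theorem 3.** *Let $k$ be admissible and assume (H). Let $\lambda>\lambda_k$ with $\lambda\notin B_k$ and $\lambda\omega\notin\mathbb Z$, and let $0<\delta<\frac12$. For every sufficiently large $\gamma$ with*
$$\operatorname{dist}\big(\lambda\gamma^2/\Gamma_j-\lambda\omega,\ \mathbb Z\big)\ge\delta\quad\text{for all }j,\tag{6}$$
*equation (5) has a collision-free non-rigid solution $u(s)=x(s/(\gamma\lambda))$, where $x$ is $2\pi$-periodic and satisfies (3). In particular, such a wave exists for a set of speeds $\gamma$ of asymptotic density one.*

As $\gamma\to\infty$, the corresponding linear wave has wavelength asymptotic to $2\pi\gamma\lambda_k$. So Theorem 3 realizes every ratio $\lambda/\lambda_k>1$ of wavelength to linear wavelength, outside a discrete set.

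We do not decide the global alternative for filaments. For $k=\pm1$ and $-n<\mu\le-\frac12$ we prove only Theorem 1(a) and (c).

## 2. Winding and a priori bounds

Write $r_{jp}=|q_j-q_p|$ and $r_{\min}=\min_{j\neq p} r_{jp}$. Let $\theta_{jp}$ be a continuous argument of $q_j-q_p$. Let $R_{bjp}\in(0,\infty]$ be the circumradius of $q_b,q_j,q_p$. We write $z\cdot w=\operatorname{Re}(z\bar w)$, and $\mathsf M$ for the mean over a period.

**Lemma 4.** *For arbitrary circulations and every index $b$, solutions of $\dot q=iF(q)$ satisfy*
$$\sum_{j\ne b}\Gamma_j\dot\theta_{bj}=\frac12|F_b|^2+\sum_{j\ne b}\frac{\Gamma_j(\Gamma_b+\Gamma_j/2)}{r_{bj}^2}+\frac12\sum_{\substack{j<p\\ j,p\ne b}}\frac{\Gamma_j\Gamma_p}{R_{bjp}^2},\tag{7}$$
$$\sum_{j<p}\Gamma_j\Gamma_p\dot\theta_{jp}=\sum_j\Gamma_j|F_j|^2.\tag{8}$$

*Proof.* We have $\dot\theta_{jp}=(F_j-F_p)\cdot(q_j-q_p)/r_{jp}^2$. Summing gives (8).

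For (7), put $z_j=q_j-q_b$ and $v_j=z_j/|z_j|^2$, so that $F_b=-\sum\Gamma_jv_j$. With all indices different from $b$,
$$\sum_j\Gamma_j\dot\theta_{bj}=|F_b|^2+\Gamma_b\sum_j\Gamma_j|v_j|^2+\sum_{j<p}\Gamma_j\Gamma_p\frac{(v_j-v_p)\cdot(z_j-z_p)}{r_{jp}^2}.$$
Let $\varphi$ be the angle between $z_j$ and $z_p$. The law of cosines gives
$$(v_j-v_p)\cdot(z_j-z_p)=2-\frac{|z_j|^2+|z_p|^2}{|z_j||z_p|}\cos\varphi=2\sin^2\varphi-r_{jp}^2\,v_j\cdot v_p .$$
The law of sines gives $2\sin^2\varphi/r_{jp}^2=1/(2R_{bjp}^2)$. Finally,
$$\sum_{j<p}\Gamma_j\Gamma_p\,v_j\cdot v_p=\tfrac12|F_b|^2-\tfrac12\sum_j\Gamma_j^2|v_j|^2 .$$
Substitution gives (7). ∎

The three-point computation above is Melnikov's identity for Menger curvature [M].

Call a collision-free loop $u$ *unbraided* if every $u_j-u_p$ has winding number zero. Winding numbers are locally constant, so every loop on $\mathcal C_k$ is unbraided. For an unbraided periodic solution of (1),
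$$\mathsf M[\dot\theta_{jp}]=\omega\quad\text{for all }j\ne p.\tag{9}$$

**Lemma 5.** *Under (H), every unbraided periodic solution of (1) satisfies $\mathsf M[r_{\min}^{-2}]\le C(n,\mu)$.*

*Proof.* **Case $\mu\ge0$.** All coefficients in (7) are positive. Take means and use (9).

**Case $-\frac12<\mu<0$.** Identity (7) with $b=0$ gives
$$(\mu+\tfrac12)\sum_{j\ge1}\mathsf M[r_{0j}^{-2}]\le n\omega .$$
Now take $b\ge1$ in (7). The negative terms on the right all involve vortex $0$. Since $2R_{b0p}\ge r_{b0}$, their sum is at least $-Cr_{b0}^{-2}$, whose mean is already controlled. Hence $\mathsf M[r_{bj}^{-2}]\le C$ for $j\ge1$ as well.

**Case $\mu<-n$.** Since $\mu F_0=-\sum_{j\ge1}F_j$, the Cauchy–Schwarz inequality gives
$$\sum_j\Gamma_j|F_j|^2\ge\Big(1-\frac n{|\mu|}\Big)\sum_{j\ge1}|F_j|^2\ge c|F|^2 .$$
So (8) and (9) give $\mathsf M[|F|^2]\le C$. It remains to show that $r_{\min}|F|\ge c>0$ on all configurations, which is a standard cluster argument.

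Suppose not. After scaling and translating, there are configurations with $F\to0$ and $r_{\min}=1$, with one member of a closest pair at the origin. Along a subsequence, the vortices in a set $J$ with $|J|\ge2$ converge and the others tend to infinity. The limit $(z_j)_{j\in J}$ is collision-free, and its own field $F^J$ vanishes. Therefore
$$0=\sum_{j\in J}\Gamma_j\,z_j\cdot F^J_j=\sum_{j<p,\ j,p\in J}\Gamma_j\Gamma_p .$$
If $J$ contains $m$ ring vortices, the last sum is $m(m-1)/2>0$ when $0\notin J$, and $m(\mu+\frac{m-1}2)<0$ when $0\in J$. This is a contradiction. ∎

**Lemma 6.** *Without assuming (H), let $u$ be a nonconstant, centred, unbraided $T$-periodic solution of (1) with $\mathsf M[r_{\min}^{-2}]\le M_0$. Then (4) holds with $C=C(n,\mu,M_0)$.*

*Proof.* We have $|\dot q|\le C/r_{\min}$, so $|\frac{d}{dt}\log r_{jp}|\le Cr_{\min}^{-2}$. Thus $\log r_{jp}$ oscillates by at most $CT$. Also $r_{jp}\ge M_0^{-1/2}$ at some time. This gives the third bound.

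During one period, the curve $q_j-q_p$ has length at most $CT$ and turns about $0$ through the angle $\omega T$. Start at a time when $r_{jp}$ is maximal. Once the curve has turned through $\varphi=\min(|\omega|T,\pi/2)$, it has moved by at least $(\max r_{jp})\sin\varphi$. Hence $r_{jp}\le C(1+T)$. The second bound follows from $(n+\mu)u_j=\sum_p\Gamma_p(u_j-u_p)$.

If $T\le1$, the distances are bounded below, so differentiating (1) gives $|\ddot u|\le C|\dot u|$. Wirtinger's inequality applied to $\dot u\not\equiv0$ gives $2\pi/T\le C$. ∎

## 3. Linearization

Put $\langle z,w\rangle=\sum\Gamma_j\,z_j\cdot w_j$. For $m\in\mathbb Z/n$, define $e_m$ by $(e_m)_j=a_j^{m+1}$ for $j\ge1$. Set $(e_m)_0=0$, except that $(e_{-1})_0=-n/\mu$. If $\mu=0$, omit $e_{-1}$.

These vectors form a complex basis of the centred configurations, with $e_0=a$. The complex lines they span are orthogonal for $\langle\cdot,\cdot\rangle$. The numbers $g_m=\langle e_m,e_m\rangle$ are nonzero:
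$$g_m=n\quad(m\ne-1),\qquad g_{-1}=n(n+\mu)/\mu .$$
The loops in $X$ are exactly the $H^1$ loops of the form
$$x=\sum_{l\in\mathbb Z}c_l\,e^{ilt}e_{lk}.$$

The map $A=-DF(a)$ is antilinear:
$$(A\xi)_j=\sum_{p\ne j}\Gamma_p\,\overline{(\xi_j-\xi_p)/(a_j-a_p)^2}.$$
Let $w$ run over the $n$-th roots of unity other than $1$. Then $\sum_w\frac1{1-w}=s_1$, and $\sum_w\frac{w^r}{1-w}=r-\frac{n+1}2$ for $1\le r\le n$. Hence $\sum_w\frac{1-w^{m+1}}{(1-w)^2}=s_1-s_m$. Adding the terms from the central vortex gives
$$Ae_m=\alpha_me_{-m},\qquad \alpha_m=\omega-s_m\quad(m\neq-1),\qquad \alpha_{-1}=n+\mu .$$
For $\mu=0$ this means in particular $Ae_1=0$. One checks that $g_{-m}\alpha_m=g_m\alpha_{-m}$ and $\nu_m^2=\omega^2-\alpha_m\alpha_{-m}$, where $\nu_0=0$.

The linearization of (2) at $a$ is therefore
$$(l+\lambda\omega)c_l+\lambda\alpha_{-lk}\,\bar c_{-l}=0,\qquad l\in\mathbb Z.\tag{10}$$
For $l=0$ this says $\operatorname{Re}c_0=0$. For $l\ge1$, the system for $(c_l,\bar c_{-l})$ has determinant $\lambda^2\nu_{lk}^2-l^2$.

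When $\mu=0$ and $lk\equiv\pm1$, only one of these two unknowns is present. Its coefficient is $\lambda\omega+l$ if $lk\equiv1$, and $\lambda\omega-l=\lambda\nu_{n-1}-l$ if $lk\equiv-1$.

In all cases, the kernel of (10) is $\mathbb R\,ia$ for $\lambda\notin B_k$.

## 4. A parity count

### The degree

Let $V$ be a finite-dimensional orthogonal representation of $S^1$, and let $\Omega\subset V$ be bounded, open and invariant. Let $f$ be a smooth invariant function near $\overline\Omega$ with no critical point on $\partial\Omega$.

We write $d(f,\Omega)\in\mathbb Z/2$ for the coordinate $d_1$ of Rybicki's degree for equivariant gradient maps, reduced mod 2. It has the following properties; see [R] and the summary in [BG, §3].

- **(D1)** It vanishes if $\Omega$ contains no critical point, and it satisfies excision and additivity. It is constant along invariant homotopies on the slices of a bounded open invariant subset of $V\times[0,1]$, provided there is no critical point on the relative boundary.
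- **(D2)** At a nondegenerate critical point fixed by $S^1$, the local degree is half the Morse index of the Hessian on the weight-one isotypic component, mod 2.
- **(D3)** Suppose $\Omega$ contains no fixed point of $S^1$. Let $E$ be a nondegenerate invariant quadratic form on a representation with no nonzero fixed vector, and let $D$ be a bounded invariant open neighbourhood of $0$ there. Then $d(f\oplus E,\Omega\times D)=d(f,\Omega)$. This is a case of the product formula.

### The functional

The group $S^1$ acts on $X$ by time shifts. Let $U\subset X$ be the open set of unbraided loops. To remove the rotational symmetry, define
$$\chi:U\to\mathbb R/2\pi\mathbb Z,\qquad \chi(x)=\mathsf M\Big[\arg\frac{x_2-x_1}{a_2-a_1}\Big],$$
using a continuous periodic argument. The function $\chi$ is smooth and shift-invariant. It satisfies $\chi(e^{i\theta}x)=\chi(x)+\theta$, and its differential at $a$ is $\operatorname{Im}c_0$.

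Call $x\in U$ *normalized* if $\chi(x)=0$. The constant loops in $X$ are the multiples $ca$, and they solve (2) only if $|c|=1$. So $a$ is the only constant normalized solution.

Let $W(z)=\sum_{j<p}\Gamma_j\Gamma_p\log|z_j-z_p|$, so that $dW(z)=\langle F(z),\cdot\rangle$. On the set $\{|\chi|<\pi\}$ put
$$f_\lambda(x)=\mathsf M\Big[\tfrac12\langle-ix'+\lambda\omega x,x\rangle-\lambda W(x)\Big]+\tfrac12\chi(x)^2 .$$
For $N\le\infty$, let $\Pi_N$ be the projection onto the frequencies $|l|\le N$, and let $X^N=\Pi_NX$.

Differentiating along rotations shows that $\chi=0$ at every critical point of $f_\lambda|X^N$. Moreover, $F$ maps $U$ into $X$, and the pairing $\mathsf M\langle\cdot,\cdot\rangle$ is nondegenerate on $X^N$. So the critical points are exactly the normalized $x\in X^N$ with
$$-ix'+\lambda\big(\omega x-\Pi_NF(x)\big)=0 .$$
We call them *$N$-solutions*. They have two basic properties.

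**Compactness.** Take a sequence of $N$-solutions with $N\to\infty$ or $N=\infty$. Suppose it is bounded in $H^1$, its mutual distances are bounded below, and $\lambda$ stays in a compact subset of $(0,\infty)$. The equation bounds the sequence in $H^2$. So a subsequence converges in $H^1$ to a normalized solution of (2).

**Isolation.** If $\lambda_*\notin B_k$, there is a neighbourhood of $(a,\lambda_*)$, independent of $N\le\infty$, in which every $N$-solution has $x=a$. Otherwise, along a sequence, the quotients $(x-a)/\|x-a\|_{H^1}$ are bounded in $H^2$. A subsequence converges in $H^1$ to a nonzero solution of (10) with $\operatorname{Im}c_0=0$, which is impossible.

For $\lambda\notin B_k$, the point $a$ is a nondegenerate critical point of $f_\lambda|X^N$. Indeed, the Hessian on constant loops is $2n\lambda\omega(\operatorname{Re}c_0)^2+(\operatorname{Im}c_0)^2$, and the other modes are covered by (10).

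On the weight-one component, the Hessian is a Hermitian form in $(c_1,\bar c_{-1})$ with determinant $g_kg_{-k}(\lambda^2\nu_k^2-1)$. For $\mu=0$, $k=n-1$ it is instead $n(\lambda\omega-1)|c_{-1}|^2$. By (D2), for each finite $N\geq 1$,
$$\text{the local degree of }a\text{ changes across }\lambda_k\text{ and across no other point of }B_k.\tag{11}$$

Let $S$ be the closure in $U\times(0,\infty)$ of the set of nonconstant normalized solutions, with $(a,\lambda_k)$ adjoined. By Compactness, $S$ is locally compact. By Isolation, its constant loops occur only at $\lambda\in B_k$. The next lemma follows the scheme of Rabinowitz [Ra].

**Lemma 7.** *Let $\Lambda>\lambda_k$, $\Lambda\notin B_k$. Let $K$ be a compact, relatively open subset of $S\cap\{\lambda\le\Lambda\}$ containing $(a,\lambda_k)$. Then the slice $K_\Lambda$ is nonempty. More precisely, for every sufficiently small metric neighbourhood $\Omega$ of $K_\Lambda$,*
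$$d(f_\Lambda|X^N,\Omega\cap X^N)=1\quad\text{for all large }N.$$

*Proof.* The set $K$ is shift-invariant because $S^1$ is connected. Let $O$ be its open $\eta$-neighbourhood in $X\times(0,\Lambda]$, for the maximum of the two norms. For small $\eta$ we have $\overline O\cap S=K$. We may also assume that on $\overline O$ the loops are unbraided, $|\chi|<1$, and both $\lambda$ and the mutual distances are bounded below.

There are finitely many $\lambda$ with $(a,\lambda)\in K$, all in $B_k$. Surround them by disjoint closed intervals $I_1,\dots,I_s\subset(0,\Lambda)$ of radius less than $\eta$, each meeting $B_k$ only at its centre. Let $J$ be $(0,\Lambda]$ minus their interiors.

The part of $K$ over $J$ is compact and contains no constant loop. Choose a closed ball $D\subset X$ about $a$, of radius less than $\eta$, which contains no loop of this part. By Isolation, we may assume that $a$ is the only $N$-solution in $D$ at the endpoints of the intervals.

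Every normalized solution in $\overline O$ either lies in $K$ or has $x=a$. Hence there is none on the boundary of $O$ over the intervals $I_r$. There is also none on the boundary of $O\setminus(D\times\mathbb R)$ over $J$. By Compactness, both statements hold for $N$-solutions when $N$ is large.

By (D1), the degree
$$d\big(f_\lambda|X^N,(O_\lambda\setminus D)\cap X^N\big)$$
is constant on each component of $J$, and it vanishes for small $\lambda$. Over $I_r$ the degree on all of $O_\lambda\cap X^N$ is constant. So, by additivity, the displayed degree changes across $I_r$ exactly when the local degree of $a$ does. By (11) this happens once, and the degree at $\Lambda$ is $1$.

Excision and Compactness give the statement for $\Omega$. In particular $K_\Lambda\neq\emptyset$. ∎

## 5. Proof of Theorem 1

### Parts (a) and (b)

A centred solution with constant mutual distances has the form $q(t)=e^{i\varpi t}q(0)$. If $u$ is unbraided, then $\varpi=\omega$ by (9). So $u$ is constant, and hence a rotation of $a$. Together with Isolation, this proves the first sentence of (a).

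Suppose that $\lambda$ is bounded on $\mathcal C_k$ and that the mutual distances are bounded below on it. Choose $\Lambda\notin B_k$ larger than every $\lambda$ on $\mathcal C_k$. The component of $(a,\lambda_k)$ in $S$ lies in $\mathcal C_k$. It is compact by Lemma 6, equation (2) and Compactness.

A compact component of a locally compact Hausdorff space has arbitrarily small compact open neighbourhoods. Take one, $K$, inside $\{\lambda<\Lambda\}$. Then $K_\Lambda=\emptyset$, contradicting Lemma 7.

So either $\mathcal C_k$ approaches a collision with bounded $\lambda$, or $\lambda$ is unbounded on $\mathcal C_k$. In the second case $\lambda$ takes every value in $[\lambda_k,\infty)$, by connectedness. This proves (a).

Under (H), Lemmas 5 and 6 give (4). This excludes collisions at bounded $\lambda$ and proves (b).

### Part (c)

Let $\mu_*=-s_1$. At this value $\omega=0$, the formulas for $e_m$ and $A$ remain valid, and
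$$\nu_*^2:=-\alpha_1\alpha_{-1}=s_1(s_1+1)>0 .$$
For $k=\pm1$ and $x\in X$ with $c_0=1$, consider
$$G=-i\nu x'+\varpi x-F(x)=\sum_lG_l\,e^{ilt}e_{lk}$$
near $(x,\varpi,\nu,\mu)=(a,0,\nu_*,\mu_*)$. In the coordinates $c_l$, this is a real-analytic map from $H^1$ and the parameters to $L^2$.

Its linear part in $(x,\varpi)$ is $G_0=\varpi$ and $G_l=l\nu_*c_l+\alpha_{-lk}\bar c_{-l}$ for $l\neq0$. For $l\ge2$, the block of modes $\pm l$ has determinant $-l^2\nu_*^2-\alpha_{lk}\alpha_{-lk}$. This is negative, because $\alpha_m\alpha_{-m}$ is either a square or equal to $-\nu_*^2$.

By the implicit function theorem, the equations $\operatorname{Re}G_0=0$ and $G_l=0$ for $l\ne0,1$ determine $\varpi$ and the $c_l$ with $l\neq0,1$ as analytic functions of $(c_1,\nu,\mu)$. Put $\rho=|c_1|^2$. By shift equivariance, $G_1=c_1\phi(\rho,\nu,\mu)$ with $\phi$ analytic, and $\varpi$ is an analytic function of $(\rho,\nu,\mu)$.

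The identities $\mathsf M\langle G,x'\rangle=\mathsf M\langle G,ix\rangle=0$ hold for every $x$. They give $\operatorname{Im}\phi=0$ and $\operatorname{Im}G_0=0$. Moreover,
$$\phi(0,\nu,\mu_*)=\nu-\nu_*^2/\nu$$
has a simple zero at $\nu_*$. So for each $\mu$ near $\mu_*$, the nonconstant zeros of $G$ in a fixed neighbourhood form, modulo shifts, one arc parametrized by $\rho\in(0,\rho_0)$. At $\rho=0$ we have $x=a$, $\varpi=\omega$ and $\nu=\nu_k$.

Since $\langle F(z),z\rangle=\sum_{j<p}\Gamma_j\Gamma_p=n\omega$, the equation $\mathsf M\langle G,x\rangle=0$ reads
$$\nu\sum_l l\,g_{lk}|c_l|^2+\varpi\sum_lg_{lk}|c_l|^2=n\omega .$$
At $\mu=\mu_*$ we have $|c_{-1}|^2=\alpha_k^2\rho/\nu_*^2+o(\rho)$ and $g_{-k}\alpha_k^2=-g_k\nu_*^2$. So the first sum equals $2g_k\rho+o(\rho)$, and
$$\partial_\rho\varpi\big|_{\rho=0,\ \mu=\mu_*}=-2\nu_*g_k/n .$$
This is negative for $k=1$ and positive for $k=-1$. Under the hypotheses of (c), $\varpi$ therefore moves monotonically from $\omega$ to $0$ as $\rho$ runs over some interval $[0,\rho_*]$ with $\rho_*<\rho_0$.

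For $0\le\rho<\rho_*$ put $\kappa=(\varpi/\omega)^{1/2}$. Then $\kappa x$ solves (2) with $\lambda=\kappa^2/\nu$. As $\rho\to\rho_*$, both $\kappa x$ and $\lambda$ tend to $0$. So this connected family, with its rotations and shifts, is closed in the set used to define $\mathcal C_k$.

It is also open in that set. Indeed, let $(\tilde x,\tilde\lambda)$ be a nearby solution, with zeroth coefficient $\tilde c_0$. Then $\tilde x/\tilde c_0$ is a zero of $G$ in the above neighbourhood, with $\varpi=\omega|\tilde c_0|^2$ and $\nu=|\tilde c_0|^2/\tilde\lambda$. Hence the family is all of $\mathcal C_k$. ∎

## 6. Proof of Theorem 2

**(a)** Theorem 1(b) gives a non-rigid solution at $\lambda$. We check that it is a choreography as in [CDG, G].

The function $q(\lambda s)=e^{isP/Q}x(s)$ has period $2\pi Q$ in $s$. Choose an integer $r$ with $rP\equiv(Q-kP)/n \pmod Q$, and put $\sigma=k\zeta+2\pi r$. Then $\sigma P/Q\equiv\zeta\pmod{2\pi}$. By (3),
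$$q_j(\lambda s+\lambda\sigma)=e^{isP/Q}e^{i\zeta}x_j(s+k\zeta)=q_{j+1}(\lambda s).$$

For density, take $|P|$ to be a large prime, with $P$ of the sign of $\omega$. Among the positive integers $Q\equiv kP\pmod n$, no two consecutive ones are divisible by $P$. So the allowed ratios $Q/P$ have gaps of length at most $2n/|P|$.

For distinctness, let $T_{\min}$ be the minimal period of $u$. By (9), the motion $q$ determines $\omega$, and hence $u$. So $|\omega|T_{\min}$ is invariant under similarities (with the induced change of time), time shifts and relabelling. Now $T_{\min}=T/m$ for an integer $m$, and $m\le CT$ by Lemmas 5 and 6 applied with period $T_{\min}$. Infinitely many values of $T$ in a bounded interval therefore give infinitely many values of the invariant.

**(b)** Here $\nu_{n-1}=\omega=(n-1)/2$. By Theorem 1(b), it suffices to show that every nonconstant unbraided solution of (2) has $\lambda\omega\ge1$.

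For an unbraided loop,
$$\mathsf M\langle F(x),-ix'\rangle=\sum_{j<p}\mathsf M\big[(\arg(x_j-x_p))'\big]=0 .$$
Pairing (2) with $-ix'$ therefore gives, in terms of the Fourier coefficients $\hat x_l$,
$$\sum_l l(l+\lambda\omega)|\hat x_l|^2=0 .$$
If $0<\lambda\omega<1$, then $l(l+\lambda\omega)>0$ for all $l\neq0$, so $x$ is constant. ∎

## 7. Proof of Theorem 3

Put $\varepsilon=1/(\lambda\gamma^2)$. Equation (5) becomes
$$-\varepsilon\Gamma_jx_j''-ix_j'+\lambda\omega x_j=\lambda F_j(x).\tag{12}$$
This is a singular perturbation of (2): the symbol
$$\sigma_{j,l}=\varepsilon\Gamma_jl^2+l+\lambda\omega$$
has a second zero near $l=-1/(\varepsilon\Gamma_j)$. Because $DF$ is antilinear, the modes near these zeros barely interact with one another. We use this to transfer the degree of Lemma 7 to (12).

**Step 1: the unperturbed degree.** By Lemmas 5 and 6, the whole set $K=S\cap(X\times(0,\lambda])$ is compact. Its slice $K_\lambda$ consists of all nonconstant normalized solutions at $\lambda$, and these are non-rigid. Take $\Omega$ from Lemma 7, small enough that $\overline\Omega$ contains no constant loop.

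Equation (12) need not preserve centring. So we work in the space $Y$ of all $H^1$ loops satisfying (3), with $Y^N=\Pi_NY$. Each element of $Y$ is uniquely $x+\beta(t)(1,\dots,1)$ with $x\in X$, and (3) forces $\beta$ to have mean zero. The formula for $f_\lambda$ extends to $Y$, and
$$f_\lambda\big(x+\beta(1,\dots,1)\big)=f_\lambda(x)+\frac{n+\mu}2\sum_l(l+\lambda\omega)|\hat\beta_l|^2 .$$
The last form is nondegenerate because $\lambda\omega\notin\mathbb Z$. Hence all solutions of (2) in $Y$ are centred. By (D3), $f_\lambda|Y^N$ has degree $1$ on $\tilde\Omega\cap Y^N$ for large $N$, where
$$\tilde\Omega=\{x\in\Omega,\ \|\beta\|_{H^1}<1\}.$$

**Step 2: a homotopy.** Let $\|\cdot\|_1$ be the $\ell^1$ norm of the Fourier coefficients. It is a Banach algebra norm, and
$$\sum_{|l|\ge N}|\hat\psi_l|\le CN^{-1/2}\|\psi\|_{H^1}.\tag{13}$$
For $N<N'<\infty$, consider pairs $(y,h)$ where $y\in\tilde\Omega\cap Y^N$, the loop $h\in Y$ has only frequencies $N<|l|\le N'$, and $\|h\|_1<\eta$. The small constant $\eta$ is fixed in Step 4. For $s\in[0,1]$ set
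$$\Phi_s(y,h)=E_{s\varepsilon}(y)+E_\varepsilon(h)-\lambda\,\mathsf M[W(y+sh)]+\tfrac12\chi(y)^2,$$
where
$$E_\varepsilon(x)=\tfrac12\mathsf M\Big[\varepsilon\sum_j\Gamma_j^2|x_j'|^2+\langle-ix'+\lambda\omega x,x\rangle\Big].$$
At a critical point, differentiating along rotations gives $\chi(y)=0$. Consequently
$$-s\varepsilon\Gamma_jy_j''-iy_j'+\lambda\omega y_j=\lambda\Pi_NF_j(y+sh),\tag{14}$$
$$\sigma_{j,l}\,\hat h_{j,l}=s\lambda\,\widehat{F_j(y+sh)}_l\qquad(N<|l|\le N').\tag{15}$$
Below, $N$ is large, $\varepsilon\le\varepsilon_0(N)\le N^{-2}$, and (6) holds. Constants may depend on $\delta$, but not on $N,N',s,\varepsilon$ or on small $\eta$.

**Step 3: the symbols.** Factor $\sigma_{j,l}=\varepsilon\Gamma_j(l-\ell_j)(l-\ell_j^*)$, where
$$\ell_j=-\lambda\omega+O(\varepsilon),\qquad \ell_j^*=-\frac1{\varepsilon\Gamma_j}+\lambda\omega+O(\varepsilon).$$
Since $|\ell_j-\ell_j^*|\ge1/(2\varepsilon|\Gamma_j|)$, we have
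$$|\sigma_{j,l}|\ge\tfrac14\min\big(|l-\ell_j|,|l-\ell_j^*|\big).$$
Let $\mathcal R$ be the set of integers within distance $N$ of some $\ell_j^*$. For $|l|>N$, using (6),
$$|\sigma_{j,l}|\ge N/8\quad(l\notin\mathcal R),\qquad|\sigma_{j,l}|\ge\delta/8\quad(l\in\mathcal R).$$
By (H), $1/\Gamma_j+1/\Gamma_p\ne0$ for all $j,p$. So for small $\varepsilon_0(N)$,
$$|l+l'|\ge N\quad\text{for all }l,l'\in\mathcal R.\tag{16}$$

**Step 4: the high modes.** Let $(y,h)$ be a critical point of $\Phi_s$ in the closure of the domain. The functions $1/(y_j-y_p)$ are uniformly bounded in $H^1$. For small $\eta$, a geometric series gives
$$F(y+sh)=F(y)+sL(y)\bar h+\mathcal E,\qquad\|\mathcal E\|_1\le C\|h\|_1^2,$$
where $F(y)$ and the matrix function $L(y)$ are bounded in $H^1$.

Split $h=h^{\mathcal R}+h^c$ into its frequencies in and outside $\mathcal R$. By (15) and Step 3, $\|h^c\|_1\le C/N$.

For $l\in\mathcal R$, the $l$-th Fourier coefficient of $L(y)\overline{h^{\mathcal R}}$ is $\sum_{l'\in\mathcal R}\hat L_{l+l'}\overline{\hat h_{l'}}$. By (13) and (16), these coefficients have $\ell^1$ norm at most $CN^{-1/2}\|h\|_1$. The high frequencies of $F(y)$ contribute at most $CN^{-1/2}$, by (13). The term $L(y)\overline{h^c}$ contributes at most $C/N$. So (15) gives
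$$\|h\|_1\le C_1\big(N^{-1/2}+\|h\|_1^2\big).$$
Fix $\eta$ with $C_1\eta\le\frac12$. Then
$$\|h\|_1\le2C_1N^{-1/2}.\tag{17}$$

**Step 5: the low modes.** We claim that, uniformly over these critical points,
$$\operatorname{dist}_{H^1}(y,K_\lambda)\to0\quad\text{as }N\to\infty.\tag{18}$$
Take any sequence of them with $N\to\infty$. A subsequence of the $y$'s converges uniformly to a collision-free loop. By (17), the right side of (14) converges in $L^2$. Also $\|\varepsilon y''\|_{L^2}\le C\varepsilon N\to0$.

Hence $y$ converges in $H^1$ to a solution of (2) in the closure of $\tilde\Omega$, with $\chi=0$. By Step 1 this solution is centred and nonconstant, so it lies in $K_\lambda$. This proves (18).

**Step 6: conclusion.** Fix $N$ large. By (17) and (18), the homotopy $\Phi_s$ has no critical point on the boundary of its domain. At $s=0$ it is $f_\lambda(y)+E_\varepsilon(h)$, which has degree $1$ by Steps 1 and 3 and (D3). So $\Phi_1$ has a critical point for every $N'>N$.

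For fixed $\varepsilon$, we have $|\sigma_{j,l}|\ge c\,l^2$ for large $|l|$. So the loops $x=y+h$ are bounded in $H^2$ as $N'\to\infty$. A subsequence converges to a collision-free solution of (12) satisfying (3).

By (17) and (18), this solution is uniformly close to the compact set $K_\lambda$ of non-rigid loops. It is therefore non-rigid, provided $N$ was chosen large enough.

Finally, the set of $\gamma$ violating (6) has upper density at most $4\delta$. Since $\delta$ is arbitrary, the density statement follows. ∎
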